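\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}

\title{The Exact Rate of Fermi Acceleration in a Switching Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karagulyan and Zhou proved that most high-energy orbits of a resonant billiard with a fast oscillating slit accelerate at some exponential rate. We determine the rate for almost every value of the parameters of the slit. We show that the law of the whole infinite sequence of chambers visited by the ball is absolutely continuous with respect to a Bernoulli measure, and tends to it in total variation at high energy. Hence almost every escaping orbit accelerates at a rate equal to a Kullback--Leibler divergence, with Gaussian fluctuations. The Bernoulli property fails for some exceptional parameters, and also for slow slits.
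\end{abstract}

\tableofcontents

\section{Introduction}

Fermi \cite{Fe} suggested that cosmic particles gain energy from repeated encounters with moving magnetic fields. Ulam \cite{Ul} reduced the question to a ball between a fixed wall and a periodically moving one; see \cite{Do} for a survey. If the motion of the wall is smooth enough, invariant curves keep all orbits bounded \cite{Pu,LL}. If its velocity jumps, there can be \emph{escaping} orbits, whose energy tends to infinity \cite{Zha,dSD}.

Much faster growth is expected in two dimensions when the ball is repeatedly shut in one of several chambers. Shah, Turaev and Rom-Kedar \cite{STR} considered a rectangle with an oscillating slit. They modelled the choice of chamber by independent coin tosses, with probabilities proportional to the openings. The logarithm of the energy then becomes a random walk with positive drift. Similar models were developed for mushroom billiards \cite{GRT} and for slowly driven Hamiltonian systems \cite{PT}. In these works independence is a hypothesis, supported by numerical experiments.

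There are rigorous results when the horizontal motion of the ball has the same period as the slit. Zhou \cite{Zho} proved exponential acceleration for a table with two slits, in which one chamber traps the ball. With a single slit the ball keeps switching between an accelerating and a decelerating chamber. For this \emph{switching billiard}, Karagulyan and Zhou \cite{KZ} showed that most high-energy orbits accelerate exponentially if the slit is fast enough at both switching times. They compare the billiard with the random model over a bounded number of revolutions, and obtain an unspecified positive rate.

We prove that for typical parameters the random model describes the switching billiard for all time. In particular it gives the exact rate. Hyperbolicity alone does not explain this. On an unstable curve, the share of each chamber differs from the prediction by an error that depends on the speed of the slit and does not decay as the energy grows. These errors cancel for an arithmetic reason, and for some parameters they do not cancel.

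\section{Main Result}

We use the model of \cite{KZ}. The table is the unit square. A horizontal slit of length $\lambda\in(0,1)$ is attached to its left side at height $f(t)\in(0,1)$. The function $f$ is continuous, $2$-periodic and $C^3$ on $[0,2]$. We allow a jump $\Delta=\dot f(0+)-\dot f(0-)$, which may be zero.

The ball starts at abscissa $x_0\in(0,\lambda)$ with horizontal velocity $1$. It leaves the left part of the table at time $t_1^*=\lambda-x_0$ and returns at time $t_2^*=2-\lambda-x_0$. Put $A=t_2^*-t_1^*=2-2\lambda$, $f_i=f(t_i^*)$ and $\dot f_i=\dot f(t_i^*)$.

Let $v_n$ be the vertical speed at time $t_1^*+2n$. Let $\phi_n\in[-1,1]$ be the height at that time, with a minus sign if the ball is descending. In the next revolution the ball enters the lower or the upper chamber, and we record this \emph{route} as $\omega_n\in\{L,U\}$. An orbit that hits the edge of the slit, or hits the slit at an even time, is continued by a one-sided limit according to any fixed rule.

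The chambers have widths $l^L=f$ and $l^U=1-f$. For $\sigma\in\{L,U\}$ write $l_i^\sigma=l^\sigma(t_i^*)$, $\dot l_i^\sigma=\dot l^\sigma(t_i^*)$, and
\[
\mu_\sigma=\frac{l_2^\sigma}{l_1^\sigma},\qquad
B_\sigma'=\int_{t_2^*}^{2}\frac{dt}{l^\sigma(t)^2},\qquad
B_\sigma''=\int_0^{t_1^*}\frac{dt}{l^\sigma(t)^2}.
\]
The \emph{parameter vector} of $f$ is $\bp=(f_1,f_2,B_L',B_L'',B_U',B_U'')$. The random model is the Bernoulli measure $\PP$ on $\{L,U\}^{\mathbb N}$ in which $L$ has probability $f_2$. Its drift is
\[
\cE=f_2\log\frac{f_2}{f_1}+(1-f_2)\log\frac{1-f_2}{1-f_1},
\]
which is positive when $f_1\ne f_2$. Finally, put $\kappa^L=-f(0)\Delta$, $\kappa^U=(1-f(0))\Delta$, and
\[
\cB_\sigma=\begin{pmatrix}
(l_2^\sigma)^2/A+1/B_\sigma'-l_2^\sigma\dot l_2^\sigma&-1/B_\sigma'\\[2pt]
-1/B_\sigma'&1/B_\sigma'+1/B_\sigma''+\kappa^\sigma
\end{pmatrix}.
\]

\begin{thm}[Main Theorem]\label{main}
Fix $\lambda$. For Lebesgue almost every $\bp\in(0,1)^2\times(0,\infty)^4$ and every $\Gamma>0$ there is $\dot f_*$ with the following property. Suppose that $f$ has parameter vector $\bp$ and that
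\begin{equation}\label{hyp}
|\dot f_1|\ge\dot f_*,\qquad \|\cB_L^{-1}\|,\ \|\cB_U^{-1}\|\le\Gamma .
\end{equation}
Then there are $V_*$ and $C_f$ such that the following holds for every $\phi_0$ and every interval $\cV=[V_1,V_2]\subset[V_*,\infty)$ of length at least $1$. For a Borel set $E\subset\{L,U\}^{\mathbb N}$ let
\[
Q(E)=\frac{|\{v_0\in\cV:\ \inf_n v_n\ge V_*,\ \omega\in E\}|}{|\cV|}.
\]
\begin{enumerate}
\item[(a)] $Q(E)\le C_f\,\PP(E)^{1/2}$ for all $E$.
\item[(b)] $\sup_E|Q(E)-\PP(E)|\to0$ as $V_1\to\infty$ and $V_2-V_1\to\infty$, uniformly in $\phi_0$.
\item[(c)] For every $\varepsilon>0$ there are $\beta,T_*>0$ and $\iota>1$, independent of $\phi_0$ and $\cV$, such that if $T\ge T_*$ and $V_1\ge V_*\iota^T$, then
\[
\frac{|\{v_0\in\cV:\ e^{(\cE-\varepsilon)n}v_0\le v_n\le e^{(\cE+\varepsilon)n}v_0\ \text{ for all } n\ge T\}|}{|\cV|}\ge1-e^{-\beta T}.
\]
\end{enumerate}
\end{thm}

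\begin{cor}\label{cor}
Under the same assumptions the escaping orbits have infinite measure. For almost every escaping orbit, $v_n/(\mu_{\omega_0}\cdots\mu_{\omega_{n-1}})$ has a finite positive limit, and
\[
\lim_{n\to\infty}\frac{\log v_n}{n}=\cE,\qquad
\limsup_{n\to\infty}\frac{\pm(\log v_n-n\cE)}{\sqrt{2n\log\log n}}=\varsigma,
\]
where $\varsigma^2=f_2(1-f_2)\log^2(\mu_L/\mu_U)$. Under every absolutely continuous probability measure on the escaping set, $(\log v_n-n\cE)/\sqrt n$ converges in law to $\mathcal N(0,\varsigma^2)$.
\end{cor}

The main theorem of \cite{KZ} is the lower bound in (c), with some $\alpha>0$ in place of $\cE-\varepsilon$, for $f_1\neq f_2$ and both $|\dot f_i|$ large. Part (c) gives every $\alpha<\cE$, with a threshold $\dot f_*$ independent of $\alpha$, and shows that no $\alpha>\cE$ is possible. The price is a null set of parameter vectors. The hypothesis on $\dot f_1$ does not conflict with fixing $\bp$: the derivative can be changed in a tiny neighbourhood of $t_1^*$ and the integrals restored elsewhere.

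We do not need $|\dot f_2|$ to be large. If $\Delta=0$, the matrices $\cB_\sigma$ are invertible for all but at most two values of $\dot f_2$. In general one $\Gamma$ serves for all large $|\dot f_2|$, unless $\Delta$ takes one of the two values that make a lower right entry vanish. The jump $\Delta$ does not appear in the normal forms of \cite{KZ}. It produces an additional kick, which we keep track of.

Neither genericity nor largeness can be dropped.

\begin{thm}\label{sharp}
Write $B_\sigma=B_\sigma'+B_\sigma''$.
\begin{enumerate}
\item[(i)] Suppose that $\Delta=0$, $f_2=2f_1$, $f_2B_L/A\notin\mathbb Q$, and neither $f_1+A\dot f_1$ nor $2(f_2-A\dot f_2)$ is an integer. Then (b) fails, however large $|\dot f_1|$ and $|\dot f_2|$ are.
\item[(ii)] Given $c\in(0,1/2)$ there is $\varepsilon_0>0$ such that if $c\le f\le1-c$ and $|f_2-f_1|,|\dot f_1|,|\dot f_2|,|\Delta|\le\varepsilon_0$, then $Q\perp\PP$ for all large $V_*$ and almost every $\phi_0$.
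\item[(iii)] There is a smooth $f$ with $f_1\ne f_2$ and $\dot f_1=\dot f_2=0$ for which the lower bound in (c) fails with any positive rate in place of $\cE-\varepsilon$.
\end{enumerate}
\end{thm}

We do not know whether the rate is still $\cE$ for almost every $\bp$ when the slit is slow. By (ii), this could not be deduced from a Bernoulli property.

The proof of Theorem \ref{main} is a lattice point count. In Section \ref{prel} we code orbits by integer winding numbers, as Percival and Vivaldi \cite{PV} did for the sawtooth map. In Section \ref{hyper} we bound the probability of a word of routes by the number of lattice points in a cube and apply Poisson summation; compare the Fourier expansion of Rechester and White \cite{RW}. The zero frequency gives exactly the Bernoulli probability. In Section \ref{sieve} we construct a majorant of the cube with nearly optimal integral and sparse spectrum. In Section \ref{nonres} we show, by a variant of the argument of Erd\H os \cite{Er} and Kahane \cite{Ka}, that sparse resonances almost never occur. Section \ref{finite} combines these facts, and Section \ref{accel} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{nec} proves Theorem \ref{sharp}.

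Constants $C$ depend only on $\lambda,\bp,\Gamma$, unless stated otherwise. Constants $C_f$ may depend on $f$. The threshold $V_*$ is always chosen last.

\section{Preliminaries}\label{prel}

\subsection{The Adiabatic Coordinates}
We use the classical change of variables that stops the wall (see for instance \cite{Zha}). Consider a fast ball with vertical speed $v$ between a fixed wall and a wall at distance $l(t)$. Let $Z$ be its distance from the fixed wall, with a minus sign while it approaches that wall. Put
\[
\xi=Z/l\in[-1,1],\qquad J=lv-l\dot l\xi,\qquad ds=dt/l^2 .
\]
Between collisions $d\xi/ds=J$ and $dJ/ds=-q\xi$, where $q=l^3\ddot l$. At a collision with the moving wall, $\xi$ jumps from $1$ to $-1$ and $v$ becomes $v-2\dot l$, so $J$ is unchanged. We therefore view the \emph{phase} $\xi$ as a point of $\R/2\Z$ and lift it to $\R$. We call $J$ the \emph{action}. Note that $dZ\,dv=d\xi\,dJ$.

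\begin{lemma}\label{shear}
Let $l>0$ be $C^3$ on a compact time interval and let $B=\int l^{-2}dt$. The lifted motion over this interval is
\[
(\xi,J)\mapsto(\xi+BJ+R(\xi,J),\ J+R'(\xi,J)).
\]
For large $V$, the supremum norms and Lipschitz constants of $R$ and $R'$ on $\{J\ge V\}$ are $O(1/V)$.
\end{lemma}

\begin{proof}
Let $W$ be the $2$-periodic function equal to $\xi^2$ on $[-1,1]$, and put $P=(J^2+qW(\xi))^{1/2}$. Then
\[
\frac{d\xi}{ds}=\sqrt{P^2-qW(\xi)},\qquad \frac{dP}{ds}=\frac{dq}{ds}\,\frac{W(\xi)}{2P}.
\]
On $\{P\ge V/2\}$ this vector field differs from $(P,0)$ by a term whose supremum norm and Lipschitz constant are $O(1/V)$. The change of variables $(\xi,J)\mapsto(\xi,P)$ and its inverse differ from the identity by terms of the same kind. Gronwall's inequality gives the claim.
\end{proof}

\subsection{The Normal Forms}
Revolution $j$ consists of three \emph{legs}, numbered $3j,3j+1,3j+2$. They are the flight in the right part of the table, the flight in the left chamber up to the even time, and the rest of that flight. They end at the \emph{junctions} $3j+1,3j+2,3j+3$, which we also assign to revolution $j$.

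Let $\theta_k\in[-1,1]$ be the phase in the left chamber at junction $k$, and put $\theta_0=\phi_0$. Let $I_k$ be the action at the start of leg $k$, so that $I_{3j}=v_j$. In the right part the phase $\phi\in\R/2\Z$ moves with speed $v$. At a switching time it is related to the phase of the left chamber by $\phi\equiv l^L\xi$ or $\phi\equiv1+l^U\xi \pmod 2$.

Fix a word $w=w_0\dots w_{T-1}$ of routes and put $d=3T$. An orbit that follows $w$ with $v_j\ge V_*$ for $j<T$ satisfies
\begin{align}
b_kI_k-u_k\theta_{k+1}+u_k'\theta_k&=2m_k+o_k-R_k &&(0\le k<d),\label{leg}\\
u_{k-1}I_{k-1}-u_k'I_k+\kappa_k\theta_k&=-R_{k-1}' &&(0<k<d).\label{junc}
\end{align}
Here $m=(m_k)\in\Z^d$ is its vector of \emph{winding numbers}, and $o_k\in\{0,\pm1\}$ depends only on $w$. The coefficients are as follows, with $\sigma=w_j$, $\sigma'=w_{j-1}$ and $u_0'=1$:
\[
\begin{array}{c|cccc}
k&b_k&u_k&u_k'&\kappa_k\\ \hline
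3j&A&l_2^\sigma&l_1^{\sigma'}&l_1^{\sigma'}\dot l_1^{\sigma'}\\
3j+1&B_\sigma'&1&1&-l_2^\sigma\dot l_2^\sigma\\
3j+2&B_\sigma''&1&1&\kappa^\sigma
\end{array}
\]
The errors $R_k,R_k'$ vanish on the legs $3j$. On the other legs they are the functions of $(\theta_k,I_k)$ given by Lemma \ref{shear}. Equation \eqref{leg} describes the advance of the phase, and \eqref{junc} says that $v$ is continuous at a junction. These equations replace the normal forms of \cite{Zho,KZ}. They give
\begin{equation}\label{step}
\Big|\log\frac{v_{j+1}}{v_j}-\log\mu_{\omega_j}\Big|\le\frac{C_f}{v_j}\qquad\text{when }v_j\ge V_* .
\end{equation}
We write $\PP(w)$ for the measure of the cylinder of $w$. Observe that $\prod_{k<d}u_k=\PP(w)$.

\section{Hyperbolicity}\label{hyper}

Fix $\theta_0$ and $\theta_d$, and drop the errors. Then \eqref{leg}--\eqref{junc} is a linear system in the $2d-1$ unknowns $I_0,\dots,I_{d-1},\theta_1,\dots,\theta_{d-1}$. Call its matrix $\cA$. Eliminating the actions by \eqref{leg} leaves a symmetric tridiagonal matrix $\cM$, indexed by $0<k<d$, with
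\[
\cM_{kk}=\kappa_k+\frac{u_{k-1}^2}{b_{k-1}}+\frac{(u_k')^2}{b_k},\qquad
\cM_{k,k+1}=-\frac{u_ku_k'}{b_k}.
\]
Put $K=\min(f_1,1-f_1)|\dot f_1|$.

\begin{lemma}\label{green}
Assume \eqref{hyp} with $\dot f_*$ large. Then $\cM$ and $\cA$ are invertible. An entry of $\cM^{-1}$ or $\cA^{-1}$ whose indices belong to revolutions $i$ and $j$ is at most $C2^{-|i-j|}$ in modulus. In the rows of $\cM^{-1}$ with index divisible by $3$, the bound improves to $CK^{-1}2^{-|i-j|}$.
\end{lemma}

\begin{proof}
The block of $\cM$ on the junctions $3j+1,3j+2$ is $\cB_{w_j}$. The remaining diagonal entries have modulus at least $K-C$, and the off-diagonal entries are bounded by $C$. So the Schur complement on the indices divisible by $3$ is tridiagonal, with diagonal entries of modulus at least $K-C$ and other entries bounded by $C$. By a Neumann series, its inverse has entries at most $CK^{-1}2^{-|i-j|}$. The block inversion formula gives the bounds for $\cM^{-1}$. Recovering the actions from \eqref{leg} gives those for $\cA^{-1}$.
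\end{proof}

Alternatively, we can use \eqref{junc} to eliminate $I_1,\dots,I_{d-1}$. In terms of $Y=(I_0,\theta_1,\dots,\theta_{d-1})$, the linear system then reads $2m=\cS Y+\mathrm{const}$, where
\begin{equation}\label{detS}
|\det\cS|=|\det\cA|\Big/\prod_{0<k<d}u_k'\ \ne0 .
\end{equation}
We denote its solution by $Y(m,\theta_d)$.

We now compute the transpose of $\cS$. For $n\in\Z^d$ define
\begin{equation}\label{dual}
\eta_d=0,\qquad u_k'\eta_k=u_k\eta_{k+1}+b_kn_k,\qquad
x_k=\kappa_k\eta_k+u_k'n_k-u_{k-1}n_{k-1}.
\end{equation}
Summation by parts and \eqref{junc} give $\sum_kn_kb_kI_k=\eta_0I_0+\sum_{0<k<d}\kappa_k\eta_k\theta_k$. Hence
\[
\cS^{\mathsf T}n=(\eta_0,x),\qquad x=(x_1,\dots,x_{d-1}).
\]
Eliminating $n$ from \eqref{dual} gives
\begin{equation}\label{eta}
(\eta_1,\dots,\eta_{d-1})=\cM^{-1}\big(x+u_0A^{-1}\eta_0\,e_1\big).
\end{equation}
Put $\bn_j=(n_{3j},n_{3j+1},n_{3j+2})$, $\nu_\sigma=(A,\,l_2^\sigma B_\sigma',\,l_2^\sigma B_\sigma'')$ and $\zeta_j=u_{3j}'\eta_{3j}$. Then
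\begin{equation}\label{zeta}
\zeta_j=\mu_{w_j}\zeta_{j+1}+\nu_{w_j}\cdot\bn_j,\qquad\zeta_T=0,\qquad\zeta_0=\eta_0 .
\end{equation}

The \emph{spectrum} of $\Phi$ is the support of $\hat\Phi(x)=\int\Phi(Y)e^{-\pi ix\cdot Y}dY$. We call a set \emph{solid} if it is closed under decreasing the moduli of the coordinates.

\begin{prop}\label{count}
Let $\psi\ge\mathbf 1_{[V_1-1,V_2+1]}$ and $\Psi\ge\mathbf 1_{[-1,1]^{d-1}}$ be Schwartz functions, with spectra in $[-\eta_*,\eta_*]$ and in a solid set $\Sigma$ respectively. Suppose that no $n\in\Z^d\setminus\{0\}$ has $|\eta_0|\le\eta_*$ and $x\in\Sigma$. Then, for any numbers $\underline v_j\ge V_*$,
\begin{multline*}
|\{v_0\in\cV:\ \omega_j=w_j\text{ and }v_j\ge\underline v_j\text{ for }j<T\}|\\
\le\PP(w)\,\exp\Big(C_f\sum_{j<T}\frac1{\underline v_j}\Big)\int\psi\ \cdot\ 2^{1-d}\!\int\Psi .
\end{multline*}
\end{prop}

\begin{proof}
Let $G_m$ be the part of this set with winding vector $m$, and let $\epsilon=\sum_j1/\underline v_j$. In revolution $j$ the errors $R_k,R_k'$ have size and Lipschitz constant at most $C_f/\underline v_j$.

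By Lemma \ref{green}, an orbit in $G_m$ is close to the solution of the linear system with the same $m,\theta_0,\theta_d$. More precisely,
\begin{equation}\label{box}
Y(m,\theta_d)\in[V_1-1,V_2+1]\times\prod_{0<k<d}[-1-\epsilon_k,1+\epsilon_k],
\end{equation}
where the $\epsilon_k\ge0$ do not depend on the orbit and $\sum\epsilon_k\le C_f\epsilon$.

Next compare two orbits in $G_m$. Their difference $\delta X$ in the $2d-1$ unknowns solves $(\cA+D)\delta X=u_{d-1}\,\delta\theta_d\,e$, where $e$ is the unit vector of the last leg equation. The matrix $D$ accounts for the differences of the errors. Its operator norm is at most $C_f/V_*$ and its trace norm is at most $C_f\epsilon$. Since $\|\cA^{-1}\|\le C$, Weyl's inequality between eigenvalues and singular values gives
\[
|\det(\cA+D)|\ge e^{-C_f\epsilon}|\det\cA| .
\]
Delete the last leg equation and the column of $I_0$. In chronological order the remaining matrix is triangular, with diagonal $-u_0,-u_1',-u_1,\dots,-u_{d-1}'$, because $D$ involves only earlier variables. Cramer's rule and \eqref{detS} give
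\[
|\delta I_0|\le e^{C_f\epsilon}\,\frac{\PP(w)}{|\det\cS|}\,|\delta\theta_d| .
\]
So $|G_m|$ is at most this Lipschitz constant times the measure of the set of $\theta_d\in[-1,1]$ that satisfy \eqref{box}.

The function $\Phi(Y)=\psi(I_0)\Psi\big((\theta_k/(1+\epsilon_k))_k\big)$ majorizes the indicator of the box in \eqref{box}. Its spectrum lies in $[-\eta_*,\eta_*]\times\Sigma$, so $\hat\Phi(\cS^{\mathsf T}n)=0$ for $n\ne0$. By Poisson summation, for every $\theta_d$,
\[
\sum_{m\in\Z^d}\Phi(Y(m,\theta_d))=2^{-d}|\det\cS|\int\Phi .
\]
Integrate over $\theta_d\in[-1,1]$ and use $\int\Phi\le e^{C_f\epsilon}\int\psi\int\Psi$.
\end{proof}

\section{Auxiliary Construction: Sparse Majorants}\label{sieve}

The constants in this section are absolute. We start with a monotone version of the Beurling--Selberg majorant. See \cite{Va} for the classical majorant and \cite{CL} for the extremal monotone one.

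\begin{lemma}\label{chi}
There are Schwartz functions $\chi_N\ge\mathbf 1_{[-1,1]}$, $N>0$, pointwise nonincreasing in $N$, such that $\chi_N$ has spectrum in $[-N,N]$ and $\int\chi_N\le2+C/N$.
\end{lemma}

\begin{proof}
Take a Schwartz function $G\ge0$ with spectrum in $[-\frac12,\frac12]$ and $\int uG(u)\,du=1$. Put $F(\theta)=\int_\theta^\infty uG(u)\,du$. Then $F$ increases from $1$ on $(-\infty,0]$ and decreases to $0$ on $[0,\infty)$, and it approaches both limits rapidly. So $F(N\theta)$ is nonincreasing in $N$. Take $\chi_N(\theta)=F(N(\theta-1))F(-N(\theta+1))$.
\end{proof}

After an affine change of variable we obtain, for each $\eta_*>0$, a function $\psi$ as in Proposition \ref{count} with
\begin{equation}\label{psi}
\int\psi\le|\cV|+2+C/\eta_* .
\end{equation}

A product of copies of $\chi_N$ loses a factor $1+O(1/N)$ in each coordinate, and we need summable losses. We gain accuracy by letting a few coordinates have high frequency. The construction follows the Brun--Hooley sieve \cite{FH}.

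\begin{lemma}\label{major}
Let $N$ be large, $i\ge1$ and $n\le3i$. There is a Schwartz function $\Psi\ge\mathbf 1_{[-1,1]^n}$ with
\[
\int\Psi\le2^n\exp\Big(\frac{Ci}{\max(N,i^3)}\Big),
\]
whose spectrum lies in the solid set
\begin{equation}\label{spec}
\max_k|x_k|\le\max(N,i^3),\qquad\sum_{k:\,|x_k|>N}|x_k|^{1/8}\le CiN^{-1/8}.
\end{equation}
\end{lemma}

\begin{proof}
If $i^3<2N$, take $\prod_k\chi_N(\theta_k)$. Otherwise put $N_s=2^sN$, and let $S$ be the largest $s$ with $N_s\le i^3$. For $1\le s\le S$ put $g_s=\chi_{N_{s-1}}-\chi_{N_s}\ge0$. Put $g_\infty=\chi_{N_S}$, so that the sum of all these functions is $\chi_N$.

Let $r_s$ be the least even integer with $r_s\ge iN_s^{-1/4}$. Then $i^{1/4}\le r_s\le3iN_s^{-1/4}$. Define
\[
q_s(h)=\sum_{j=0}^{r_s}(-1)^j\binom hj .
\]
We have $q_s(0)=1$, and $q_s(h)=\binom{h-1}{r_s}\in[0,2^h]$ for $h\ge1$. Set
\[
\Psi(\theta)=\sum_{(s_1,\dots,s_n)\in\{1,\dots,S,\infty\}^n}\ \prod_{k=1}^ng_{s_k}(\theta_k)\ \prod_{s=1}^Sq_s\big(\#\{k:s_k=s\}\big).
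\]
All terms are nonnegative. The term in which every $s_k=\infty$ already majorizes the indicator of the cube.

Interpret each binomial coefficient as a number of subsets, and sum over the labels outside the chosen subsets. This gives
\[
\Psi(\theta)=\sum_{E_1,\dots,E_S}\ \prod_{s=1}^S\prod_{k\in E_s}\big(-g_s(\theta_k)\big)\prod_{k\notin\bigcup E_s}\chi_N(\theta_k),
\]
where the $E_s$ are disjoint and $|E_s|\le r_s$. The spectrum of $g_s$ lies in $[-N_s,N_s]$, and $\sum_sr_sN_s^{1/8}\le CiN^{-1/8}$. This proves \eqref{spec}.

Let $p_s=\int g_s\le C/N_s$ and $p_\infty=\int g_\infty\in[2,2+C/N_S]$. Integrate the first formula for $\Psi$, and bound each multinomial coefficient by $\prod_s n^{h_s}/h_s!$. Since $q_s(h)=0$ for $1\le h\le r_s$, we obtain
\[
\int\Psi\le p_\infty^n\prod_{s=1}^S\sum_{h\ge0}\frac{(np_s/p_\infty)^h}{h!}q_s(h)
\le p_\infty^n\prod_{s=1}^S\Big(1+\sum_{h>r_s}\frac{(Ci/N_s)^h}{h!}\Big).
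\]
For $0<y\le r$ one has $\sum_{h>r}y^h/h!\le(ey/r)^r$. So each inner sum is at most $(CN_s^{-3/4})^{r_s}\le2^{-i^{1/4}}$. Finally $S\,2^{-i^{1/4}}\le Ci^{-2}$ and $N_S>i^3/2$, which gives the bound on the integral.
\end{proof}

\section{Absence of Sparse Resonances}\label{nonres}

The next lemma defines the set of parameter vectors in Theorem \ref{main}. We write $|\bn|$ for the maximum norm.

\begin{lemma}\label{dioph}
Almost every $\bp$ has $f_1\ne f_2$ and the following properties.
\begin{enumerate}
\item[(D1)] There is $\gamma_0>0$ such that $|\nu_\sigma\cdot\bn|\ge\gamma_0|\bn|^{-3}$ for both $\sigma$ and all $\bn\in\Z^3\setminus\{0\}$.
\item[(D2)] $\sum_{j=0}^t\mu_{w_0}\cdots\mu_{w_{j-1}}\,\nu_{w_j}\cdot\bn_j\ne0$ for every word $w$ and all $\bn_0,\dots,\bn_t\in\Z^3$ with $\bn_t\ne0$.
\item[(D3)] For every rational $\alpha>0$ and integer $C_1>0$ there are $\delta>0$ and $t_0$ such that, for $t\ge t_0$, no sequence $(\sigma_j,\bn_j)_{0\le j\le t}$ in $\{L,U\}\times\Z^3$ with $\bn_0\ne0$ satisfies all of
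\begin{gather}
P_j:=\mu_{\sigma_1}\cdots\mu_{\sigma_j}\ge t^{-C_1}e^{\alpha j}\qquad(0\le j\le t),\label{Di}\\
\sum_{j\le\ell}|\bn_j|^{1/8}\le\delta\ell\qquad(t^{3/4}\le\ell\le t),\label{Dii}\\
\Big|\sum_{j=0}^t\frac{\nu_{\sigma_j}\cdot\bn_j}{P_j}\Big|\le e^{-\alpha t/2}.\label{Diii}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{f_1\ne f_2\}$ we may use as coordinates $\mu_L,\mu_U$ and the last two entries of $\nu_L$ and $\nu_U$. Property (D1) is then the usual Borel--Cantelli statement. Property (D2) removes the zero sets of countably many nonzero polynomials.

For (D3), fix $\alpha$, $C_1$, vectors $\nu_\sigma$ satisfying (D1), and a point $(\mu_L^0,\mu_U^0)$. Choose $r\in(0,\frac12)$ with $1-r\ge e^{-\alpha/10}$ and $1+3r\le e^{\alpha/10}$. By Fubini's theorem, it suffices to treat $\mu_\sigma=\mu_\sigma^0/z_0$ for almost every $z_0\in[1-r,1+r]$. In the rest of the proof the constants depend only on $\alpha$ and $C_1$, the number $t$ is large, and $\delta<1$.

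Suppose that a forbidden sequence exists at $z_0$. Put
\[
g(z)=\sum_{j=0}^t\frac{\nu_{\sigma_j}\cdot\bn_j}{\mu^0_{\sigma_1}\cdots\mu^0_{\sigma_j}}\,z^j=\sum_ja_j(z-z_0)^j .
\]
By \eqref{Dii}, $|\bn_j|\le t^8$. By \eqref{Di}, the coefficient of $z^j$ is then at most $t^Ce^{-9\alpha j/10}$. Hence $|g|\le t^C$ on the disc $|z|\le e^{4\alpha/5}$. Also $|g(0)|\ge t^{-C}$ by (D1), and $|a_0|\le e^{-\alpha t/2}$ by \eqref{Diii}.

\emph{Step 1: some derivative is not small.} Apply the two-constants theorem at $0$, in the above disc with $\{|z-z_0|\le r\}$ removed. It gives $\max_{|z-z_0|\le r}|g|\ge t^{-C}$. Cauchy's estimates give $|a_j|\le t^C(2r)^{-j}$. Therefore, for a suitable $j_1=\lceil C\log t\rceil$, some $j\le j_1$ has $|a_j|\ge t^{-C}$.

\emph{Step 2: passing to a simple zero.} Fix $\gamma\in(0,1)$ such that $\gamma^{j_1}\ge t^{-1/8}$ for large $t$. Put $\ell_j=\gamma^jt$, so that $\ell_j\ge t^{7/8}$ for $j\le j_1$. The inequality $|a_j|\le e^{-\alpha\ell_j/2}$ holds for $j=0$ and fails for some $j\le j_1$. So there is $j<j_1$ with
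\[
|a_j|\le e^{-\alpha\ell_j/2},\qquad|a_{j+1}|>e^{-\gamma\alpha\ell_j/2}.
\]
Let $\tilde g$ be the sum of the terms $z^k$ of $g$ with $k\le\ell:=\lfloor\ell_j\rfloor$. On $|z|\le e^{\alpha/10}$ we have $|g-\tilde g|\le t^Ce^{-4\alpha\ell/5}$. By Cauchy's estimates, the real polynomial $h=\tilde g^{(j)}/j!$ satisfies
\begin{equation}\label{simple}
|h(z_0)|\le2e^{-\alpha\ell_j/2},\qquad|h'(z_0)|\ge\tfrac12e^{-\gamma\alpha\ell_j/2}.
\end{equation}
A given $h$ has at most $t$ intervals of monotonicity. So \eqref{simple} holds on a set of $z_0$ of measure at most $8te^{-(1-\gamma)\alpha\ell_j/2}$.

\emph{Step 3: counting.} By \eqref{Dii}, the number of possible sequences $(\bn_k)_{k\le\ell}$ is at most
\[
e^{\sqrt\delta\,\ell}\Big(\sum_{\bn\in\Z^3}e^{-|\bn|^{1/8}/\sqrt\delta}\Big)^{\ell+1}.
\]
At most $\delta\ell$ terms of such a sequence are nonzero. To determine $\tilde g$ it suffices to give, for each nonzero term, the letter $\sigma_k$ and the number of letters $L$ among $\sigma_1,\dots,\sigma_k$. These numbers form a nondecreasing sequence in $[0,\ell]$. So there are at most $2^{\delta\ell}\binom{\ell+\lfloor\delta\ell\rfloor}{\lfloor\delta\ell\rfloor}$ further choices. For small $\delta$, the number of polynomials $\tilde g$ is thus at most $e^{(1-\gamma)\alpha\ell_j/4}$.

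Summing over $j<j_1$, the set of $z_0$ that admit a forbidden sequence has measure at most $8tj_1\exp(-(1-\gamma)\alpha t^{7/8}/4)$. This is summable in $t$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{Routes in Finite Time}\label{finite}

Fix $\bp$ as in Lemma \ref{dioph}. Let $N$ be large and take $K\ge CN^4$, with $C$ large.

\subsection{Small Frequencies}
Given $n\in\Z^d$, let $X_j$ be the largest $|x_k|$ over the junctions of revolution $j$ if this exceeds $N$, and let $X_j=0$ otherwise. Put
\[
y_j=\sum_i2^{-|j-i|}X_i .
\]

\begin{lemma}\label{small}
Suppose that $|\eta_0|\le1/K$. Then $|\zeta_j|+|\bn_j|\le C(N+y_j)$, and $\bn_j=0$ whenever $y_j\le N$.
\end{lemma}

\begin{proof}
By \eqref{eta} and Lemma \ref{green}, we have $|\eta_k|\le C(N+y_j)$ for $3j\le k\le3j+3$. We also have $|\zeta_j|+|\zeta_{j+1}|\le C(N+y_j)/K$. The first claim follows from \eqref{dual}. If $y_j\le N$, then $|\bn_j|\le CN$, and $|\nu_{w_j}\cdot\bn_j|\le CN/K$ by \eqref{zeta}. By (D1) and the choice of $K$, this forces $\bn_j=0$.
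\end{proof}

\subsection{Stages}
Property (D3) applies only where the product of the multipliers grows. We therefore restart the construction after each long failure of growth.

Fix a rational $\alpha\in(0,\cE)$. For small $s>0$, the $\PP$-mean of $(\mu_{\omega_0}e^{-\alpha})^{-s}$ is less than $1$. Fix such an $s$ and put $C_0=\lceil5/s\rceil$. For $M\ge1$, let $\tau_M(w)$ be the least $j\ge1$ such that
\[
\mu_{w_i}\cdots\mu_{w_{j-1}}<(j+M)^{-C_0}e^{\alpha(j-i)}\quad\text{for some }0\le i<j .
\]
Put $\tau_M=\infty$ if there is no such $j$. Markov's inequality, summed over $i$, gives
\begin{equation}\label{tail}
\PP(\tau_M=j)\le C(j+M)^{-5}.
\end{equation}
Fix $M$ so large that $\sum_j4(j+M)\PP(\tau_M=j)\le\frac12$.

We cut a word into \emph{stages}. The first stage has a \emph{main part} of $\tau=\tau_M(w)$ revolutions, followed by a \emph{buffer} of $\lceil4\log_2(\tau+1)\rceil$ revolutions. We then repeat the procedure with the rest of the word. The last stage may be incomplete. Let
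\[
\rho(w)=\prod2(\tau+M)^{1/2},
\]
where the product is over the stages with finite $\tau$. Under $\PP$ each new stage starts at a stopping time. So for an infinite word
\begin{equation}\label{rho}
\int\rho^2\,d\PP\le\sum_{r\ge0}2^{-r}=2 .
\end{equation}

\begin{prop}\label{word}
If $N$, then $\dot f_*$, then $V_*$ are chosen large enough, every word $w$ of length $T$ satisfies
\[
|\{v_0\in\cV:\ \omega_j=w_j\text{ and }v_j\ge V_*\text{ for }j<T\}|\le C_f|\cV|\,\rho(w)\,\PP(w).
\]
\end{prop}

\begin{proof}
Cut each main part into consecutive blocks of $i=1,2,3,\dots$ revolutions; the last block may be shorter. On the junctions of block $i$ use the majorant of Lemma \ref{major}. On each junction of a buffer use $\chi_N$. Let $\Psi$ be the product of these functions, and let $\Sigma$ be the product of the corresponding solid sets. Take $\psi$ from \eqref{psi} with $\eta_*=1/K$.

\emph{Step 1: the hypothesis of Proposition \ref{count} holds.} Suppose that some $n\ne0$ has $|\eta_0|\le1/K$ and $x\in\Sigma$. Let $j_*$ be the last index with $\bn_{j_*}\ne0$. Let $a$ be the first revolution of its stage, and put $t=j_*-a$. By \eqref{dual}, $X_j=0$ for $j>j_*$.

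In an earlier stage we have $X_j\le\tau^3$ on the main part and $X_j=0$ on the buffer. If the following stage starts at $a'\le a$, that stage contributes at most $2^{-(j-a')-1}$ to $y_j$ for $j\ge a$. Hence
\[
y_j\le1+y_j'\quad(j\ge a),\qquad\text{where }y_j'=\sum_{i=a}^{j_*}2^{-|j-i|}X_i .
\]
By Lemma \ref{small}, $|\bn_j|\le Cy_j'$ for $j\ge a$. In particular some $X_j$ with $a\le j\le j_*$ is nonzero. It lies in a block with $N<i^3\le(t+1)^3$. So $t$ is as large as we wish if $N$ is large.

We check that the sequence $(w_{j_*-j},\bn_{j_*-j})_{0\le j\le t}$ is forbidden by (D3).

Condition \eqref{Di} follows from the definition of $\tau_M$ once $t\ge M$. If $j_*$ lies in the buffer, at most $10\log_2t$ factors are not covered by that definition. So we may take
\[
C_1=2C_0+\big\lceil10\log_2(e^\alpha/\min_\sigma\mu_\sigma)\big\rceil .
\]
Let $\delta$ and $t_0$ be given by (D3) for these $\alpha$ and $C_1$. They do not depend on $N$.

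The blocks that meet $[a,j_*]$ have $i\le\sqrt{2t}+1$, so $X_j\le Ct^{3/2}$ there. For $t^{3/4}\le\ell\le t$, the indices $i$ of the blocks that meet $[j_*-\ell,j_*]$ sum to at most $2\ell$. By subadditivity of $y\mapsto y^{1/8}$ and by \eqref{spec},
\begin{equation}\label{sparse}
\sum_{j=j_*-\ell}^{j_*}|\bn_j|^{1/8}
\le Ct^{3/16}+C\sum_{j=j_*-\ell}^{j_*}X_j^{1/8}
\le Ct^{3/16}+C\ell N^{-1/8}.
\end{equation}
For large $N$ this is at most $\delta\ell/2$, which gives \eqref{Dii}.

By \eqref{zeta}, the sum in \eqref{Diii} equals $\zeta_a/P_t$. Lemma \ref{small} gives $|\zeta_a|\le Ct^3$. So this sum is at most $Ct^{3+C_1}e^{-\alpha t}\le e^{-\alpha t/2}$ in modulus. This contradicts (D3).

\emph{Step 2: the losses.} By \eqref{step}, an orbit above $V_*$ satisfies $v_{j+1}\ge e^{-\alpha/2}\mu_{w_j}v_j$. In a main part that starts at $a$ we may therefore take
\[
\underline v_{a+t}=V_*\max\big(1,\ e^{\alpha t/2}(t+M)^{-C_0}\big).
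\]
In the buffers we take $\underline v_j=V_*$. We have $\sum_ii/\max(N,i^3)\le CN^{-1/3}$. So a main part contributes to the bound of Proposition \ref{count} a factor at most
\[
\exp(CN^{-1/3}+C_f/V_*)\le2 .
\]
A buffer contributes at most
\[
\exp\big((C/N+C_f/V_*)\log(\tau+1)\big)\le(\tau+M)^{1/2}.
\]
Finally $\int\psi\le C_f|\cV|$.
\end{proof}

The value of $\dot f_*$ is now fixed. It depends only on $\lambda$, $\bp$ and $\Gamma$. On a long interval the loss can be made negligible without changing it.

\begin{prop}\label{longint}
Let $M'\ge M$ and $\varepsilon>0$. If $V_1$ and $V_2-V_1$ are large enough, then every word $w$ of any length $T$ with $\tau_{M'}(w)\ge T$ satisfies
\[
|\{v_0\in\cV:\ \omega_j=w_j\text{ for }j<T\}|\le(1+\varepsilon)|\cV|\,\PP(w).
\]
Moreover, these orbits have $v_j\ge V_*$ for $j<T$.
\end{prop}

\begin{proof}
For large $V_1$, induction using \eqref{step} gives
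\[
v_j\ge\underline v_j:=V_1e^{\alpha j/2}(j+M')^{-C_0}\ge V_*\qquad(j<T).
\]
The sum $\sum_{j\ge0}1/\underline v_j$ tends to $0$ as $V_1\to\infty$.

Treat the whole word as one main part. Fix a large $i_0$, and replace the majorants of the blocks $i<i_0$ by products of copies of $\chi_H$, with $H=i_0^3$. Then $2^{1-d}\int\Psi\le e^{C/i_0}$.

Suppose that $n\ne0$ has $|\eta_0|\le1/K$ and $x\in\Sigma$. Define $j_*$ as before, now with $a=0$ and $t=j_*$. The modified blocks add to the right side of \eqref{sparse} a quantity that depends on $i_0$ but not on $t$. Condition \eqref{Di} holds with the same $C_1$ once $t\ge M'$. So Step 1 above excludes $t\ge t_1$, for some $t_1=t_1(i_0,M')$.

For $t<t_1$, Lemma \ref{small} leaves only finitely many possibilities for the sequence $(w_j,\bn_j)_{j\le t}$. Each has $\eta_0\ne0$, by \eqref{zeta} and (D2). Choose $\eta_*\le1/K$ smaller than all these values of $|\eta_0|$. Then Proposition \ref{count} applies, and \eqref{psi} gives $\int\psi/|\cV|\to1$ as $|\cV|\to\infty$. Choosing first $i_0$, then $V_1$ and $|\cV|$, large enough proves the claim.
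\end{proof}

\section{Exponential Acceleration}\label{accel}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $W$ be a set of words of length $T$. The function $\rho$ does not decrease when a word is extended. So Proposition \ref{word}, \eqref{rho} and the Cauchy--Schwarz inequality give
\begin{equation}\label{finiteT}
|\{v_0\in\cV:\ \omega_0\dots\omega_{T-1}\in W,\ v_j\ge V_*\text{ for }j<T\}|\le C_f|\cV|\,\PP(W)^{1/2}.
\end{equation}
This proves (a) for finite unions of cylinders. The monotone class theorem extends it to Borel sets.

(b) Let $0<\varepsilon<1$. By \eqref{tail}, choose $M'$ with $\PP(\tau_{M'}<\infty)<\varepsilon$. Apply Proposition \ref{longint} to all words whose length equals $\tau_{M'}$. Their cylinders are disjoint, so the proportion of $v_0\in\cV$ with $\tau_{M'}(\omega)<\infty$ is at most $2\varepsilon$.

The other orbits stay above $V_*$. They define a measure $Q'\le Q$ of mass at least $1-2\varepsilon$. The same proposition gives $Q'\le(1+\varepsilon)\PP$ on cylinders, hence on Borel sets. It follows that $|Q(E)-\PP(E)|\le3\varepsilon$ for all $E$.

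(c) We may assume $\varepsilon<\cE$. Put $S_n=\sum_{j<n}\log\mu_{\omega_j}$. Let $n_*$ be the first $n\ge T$ with $|S_n-n\cE|>\varepsilon n/2$. For $j<n_*$ we have $S_j\ge\cE j/2-CT$. If $\iota$ is large and $v_0\ge V_*\iota^T$, induction using \eqref{step} gives
\[
v_j\ge V_*,\qquad|\log(v_j/v_0)-S_j|\le1\qquad(j<n_*).
\]
Indeed, these bounds for $i<j$ imply $\sum_{i<j}C_f/v_i\le C_fe^{CT}\iota^{-T}\le1$.

By \eqref{finiteT} and Hoeffding's inequality, the proportion of $v_0$ with $n_*<\infty$ is at most
\[
C_f\sum_{n\ge T}\PP\big(|S_n-n\cE|>\varepsilon n/2\big)^{1/2}\le e^{-\beta T}
\]
for some $\beta>0$ and all large $T$. If $n_*=\infty$ and $T\ge2/\varepsilon$, the required bounds on $v_n$ hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The escaping set has infinite measure by (c). An escaping orbit stays above $V_*$ from some time on. The revolution map preserves area, and shifts of $\PP$-null sets are $\PP$-null. So (a) and Fubini's theorem show that, for any $\PP$-null set $E$, almost no escaping orbit has $\omega\in E$.

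Hence $S_n$ obeys the law of large numbers and the law of the iterated logarithm along almost every escaping orbit. Since $v_n\to\infty$, \eqref{step} gives $\log v_n=S_n+o(n)$. Thus $v_n$ grows exponentially and $\sum1/v_n<\infty$. Applying \eqref{step} again shows that $\log v_n-S_n$ converges.

Finally, by R\'enyi's theorem \cite{Re}, the central limit theorem for sums of independent identically distributed variables remains valid under any absolutely continuous probability measure. This gives the last claim.
\end{proof}

\section{Necessity of the Assumptions}\label{nec}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $v_0$ be uniform in $\cV$, with $V_1\to\infty$ and $|\cV|\to\infty$. The pair $(Av_0,f_2B_Lv_0)$ equidistributes in $(\R/2\Z)^2$. So, conditionally on $\omega_0=L$, the phases $\theta_1$ and $\theta_3$ become independent and uniform on $[-1,1]$. We have
\[
Av_0\equiv f_2\theta_1-\phi_0\pmod 2,\qquad v_1=2v_0-2\dot f_2\theta_1+\dot f_1\theta_3+o(1).
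\]
The phase in the right part at the next entry is therefore
\[
f_1\theta_3+Av_1\equiv a_1\theta_3+a_2\theta_1-2\phi_0+o(1)\pmod2,
\]
where $a_1=f_1+A\dot f_1$ and $a_2=2(f_2-A\dot f_2)$. We have $\omega_1=L$ when this phase lies in $(-f_2,f_2)$. The limiting conditional probability of this event is a $2$-periodic function of $2\phi_0$. Its first Fourier coefficient is
\[
\frac{\sin\pi f_2}{\pi}\cdot\frac{\sin\pi a_1}{\pi a_1}\cdot\frac{\sin\pi a_2}{\pi a_2}\ne0 .
\]
So it is not identically $f_2$, and (b) fails.

(ii) Choose $\varepsilon>0$ with $8\varepsilon<-\log(1-c)$. Fix the route and the winding numbers of one revolution. By \eqref{leg} and \eqref{junc}, the map $(\phi_n,v_n)\mapsto(\phi_{n+1},v_{n+1})$ then differs from a shear $(\phi,v)\mapsto(\phi+bv,v)$ by a map with Lipschitz constant $O(\varepsilon_0)+C_f/V_*$. Here $b$ and the implied constant are bounded in terms of $c$. For small $\varepsilon_0$ and large $V_*$, this branch is therefore $e^\varepsilon$-Lipschitz in the norm $\sqrt{\varepsilon_0}|\phi|+|v|$. Also $v_{n+1}\le e^\varepsilon v_n$.

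Consider the points with $V_*\le v\le e^{2\varepsilon n}$ for which one of the next three junction phases lies within $e^{-3\varepsilon n}$ of $\pm1$. By area preservation they have area $O(e^{-\varepsilon n})$. By the Borel--Cantelli lemma, almost every orbit that stays above $V_*$ meets the $n$-th such set at time $n$ for only finitely many $n$. Almost every orbit also avoids the phases $\pm1$ altogether.

So for almost every such orbit there is an integer $R\ge v_0$ with this property: for every $n$, the first $n$ routes are constant on the ball of radius $e^{-4\varepsilon n}/R$ about the initial point. For fixed $R$, balls belonging to different words are disjoint. Hence only $O(e^{8\varepsilon n})$ words of length $n$ occur. Each has $\PP$-measure at most $(1-c)^n$, so the corresponding infinite words form a $\PP$-null set. Take the union over $R$ and apply Fubini's theorem.

(iii) Take $\lambda=\frac12$, so that $A=1$. Take a smooth $f$ with $f_1=\frac14$, $f_2=\frac34$ and $\dot f_1=\dot f_2=0$. After a small perturbation away from the switching times, $1,B_L,B_U$ are rationally independent. Here $\mu_L=3$ and $\mu_U=\frac13$.

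Let $\phi_0=1$, and suppose that $v_0-1$, $\frac34B_Lv_0$ and $\frac34B_Uv_0$ are all within $\varepsilon$ of $2\Z$. Up to errors that vanish as $v_0\to\infty$, equations \eqref{leg} and \eqref{junc} give, for small $e$,
\[
(1+e,\ v_0)\ \xrightarrow{\ L\ }\ \big(\tfrac e3+O(\varepsilon),\ 3v_0\big)\ \xrightarrow{\ U\ }\ \big(1+e+O(\varepsilon),\ v_0\big).
\]
Take $\varepsilon=c_1/T$ with $c_1$ small. Then the routes alternate for $T$ revolutions, and $v_T\le4v_0$. By equidistribution, the proportion of such $v_0$ tends to $\varepsilon^3$ as $V_1\to\infty$ and $|\cV|\to\infty$. For any $\beta>0$ this exceeds $e^{-\beta T}$ when $T$ is large.
\end{proof}

\end{document}
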